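\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}

\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HA}{\mathcal{H}_A}
\newcommand{\HB}{\mathcal{H}_B}

\begin{document}

\title{Quantum Information Scrambling and Entanglement: An Exact Identity in Every Finite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How tightly quantum information (QI) scrambling is tied to entanglement is a basic question about quantum dynamics. Sharma et al.\ related the out-of-time-ordered correlator (OTOC) of two qubits to a concurrence-like quantity, through a factor that depends on the state, the operators and the time. We prove an identity with no such factor, valid for every bipartite unitary in every finite dimension. Up to a swap of the subsystems, the largest OTOC on separable states equals $4\sin^2(2\min\{\Theta,\pi/4\})$, where $\Theta$ is the largest possible increase of the Bures angle to the separable states. If one subsystem is a qubit or a qutrit, this is also the largest OTOC on all states. For two qubits it is four times the square of the largest concurrence generated from a product state. We illustrate the result on X states, non-maximally entangled Bell states, and Werner states.
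\end{abstract}

\maketitle

\section{Introduction}

In an interacting quantum system, information that starts in one subsystem spreads into correlations with the rest. This process, QI scrambling, is central to the study of black holes and quantum chaos \cite{Hayden2007,Sekino2008}. Its usual diagnostic is the out-of-time-ordered correlator (OTOC), which goes back to Larkin and Ovchinnikov \cite{Larkin1969}. The interaction that scrambles also entangles, and one may ask whether either effect determines the other.

Several exact relations hold on average. OTOCs averaged over an operator basis give R\'enyi entropies \cite{Hosur2016,Fan2017}. Styliaris, Anand and Zanardi \cite{Styliaris2021} proved that the infinite-temperature OTOC, averaged over unitaries on the two sides of a bipartition, equals the operator entanglement of the evolution. For equal dimensions they used Zanardi's formula \cite{Zanardi2001} to express the average entangling power through the averaged OTOCs of the evolution and of its composition with the swap. Dowling, Kos and Modi related OTOCs to local-operator entanglement and showed that rapid OTOC decay is necessary but not sufficient for its linear growth \cite{Dowling2023}. Harrow et al.\ separated the saturation times of the OTOC and of the entanglement entropy \cite{Harrow2021}. Recently, Hasegawa and May bounded the entanglement cost of non-local computation from below by the tripartite information, an entropic measure of scrambling \cite{Hasegawa2026}.

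Averages do not control individual states. For example, the gate $I-2|00\rangle\langle00|$ on $\mathbb C^d\otimes\mathbb C^d$ changes every operator by a term of rank at most two, so its averaged OTOC is $O(d^{-2})$. Yet it turns a suitable product state into a Bell pair.

A relation for individual non-thermal states was proposed by Sharma and Gerdt \cite{Sharma2021} and extended by Sharma, Rajdeepak, Kumar and Panigrahi \cite{Sharma2024}. For a real two-qubit state $\rho$ and the matrix $M=W(t)VW(t)V\rho$, it reads
\begin{equation}
C_r(M)=k\sqrt{\left(1-\tfrac12\langle C(t)\rangle_\rho\right)^2+(\Im\Tr M)^2},
\label{eq:old}
\end{equation}
where $C_r(M)=|\Tr[(\sigma_y\otimes\sigma_y)M]|$ and $\langle C(t)\rangle_\rho$ is the OTOC defined below. The factor $k$ is defined as the ratio $C_r(M)/|\Tr M|$, so it must be recomputed for each state, Hamiltonian and pair of operators. Moreover, $M$ is in general not a density matrix.

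In the present work we obtain a relation with no adjustable factor and no averaging. It uses a standard entanglement measure of the physical state, and it holds for all dynamics in all finite dimensions. The swap enters it as it enters the averaged formula of Ref.~\cite{Styliaris2021}, which is the closest earlier result. To our knowledge, no exact relation between the two extremal quantities was previously known.

We now fix the setting. Let $\HA=\mathbb C^m$ and $\HB=\mathbb C^n$ with $m,n\ge2$, and let $U$ be a unitary on $\HA\otimes\HB$, for instance $U=e^{-iHt}$. Let $V$ act on $A$ and $W$ on $B$. As in Ref.~\cite{Sharma2024}, both are Hermitian and unitary. With $W(t)=U^\dagger WU$, put
\begin{equation}
C(t)=[W(t),V]^\dagger[W(t),V],\quad
\langle C(t)\rangle_\rho=\Tr[\rho\, C(t)].
\end{equation}
This number lies in $[0,4]$. The \emph{scrambling capacity} of $U$ is
\begin{equation}
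S(U)=\max_{V,W}\ \max_{\rho\ \mathrm{separable}}\langle C(t)\rangle_\rho .
\label{eq:S}
\end{equation}
When $m=n$, the swap has $S=4$ although it only relabels the subsystems. We therefore write $U^\times=\mathrm{SWAP}\cdot U$ and define
\begin{equation}
S_*(U)=
\begin{cases}
S(U), & m\ne n,\\
\min\{S(U),S(U^\times)\}, & m=n.
\end{cases}
\end{equation}
The quantity $S(U^\times)$ is the maximum in Eq.~\eqref{eq:S} with $V$ and $W$ both placed on $A$, which is the configuration used in the examples of Ref.~\cite{Sharma2024}. Our main result, Theorem~\ref{thm:main}, is
\begin{equation}
S_*(U)=4\sin^2\!\big(2\min\{\Theta(U),\pi/4\}\big),
\label{eq:main}
\end{equation}
where $\Theta(U)$ is the largest amount by which $U$ can increase the Bures angle between a state and the set of separable states.

\section{Expressing QI Scrambling and Bures Entanglement through Eigenvalues}

In this section, we reduce each side of Eq.~\eqref{eq:main} to an eigenvalue problem. For unit vectors $a\in\HA$ and $b\in\HB$, let
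\[
\rho_{ab}=\Tr_A\big(U|ab\rangle\langle ab|U^\dagger\big).
\]
Its largest eigenvalue $\lambda_1(\rho_{ab})$ is the largest Schmidt weight of $U|ab\rangle$. Put
\begin{equation}
\lambda=\lambda(U)=\min_{a,b}\lambda_1(\rho_{ab}).
\end{equation}

We start with entanglement. The Uhlmann fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. The Bures angle $\arccos\sqrt F$ is a unitarily invariant metric, and $\sqrt F$ is jointly concave \cite{NielsenChuang}. Define
\begin{align}
\theta(\rho)&=\min_{\sigma\ \mathrm{separable}}\arccos\sqrt{F(\rho,\sigma)},\\
\Theta(U)&=\max_\rho\big[\theta(U\rho U^\dagger)-\theta(\rho)\big],
\end{align}
where the last maximum runs over all states. The function $\sin^2\theta$ is the geometric measure of entanglement \cite{Wei2003,Streltsov2010}. For a pure state, $\cos^2\theta$ is the largest Schmidt weight. For every two-qubit state, the same references give $\sin^2\theta=\frac12(1-\sqrt{1-C_r^2})$, where from now on $C_r$ denotes the Wootters concurrence \cite{Wootters1998}. Equivalently,
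\begin{equation}
C_r(\rho)=\sin2\theta(\rho),\qquad 0\le\theta(\rho)\le\pi/4.
\label{eq:conc}
\end{equation}

\begin{lemma}\label{lem:theta}
$\cos^2\Theta(U)=\lambda(U)$.
\end{lemma}

\begin{proof}
Let $\Theta_0=\arccos\sqrt\lambda$. Pure product inputs give $\Theta\ge\Theta_0$. Let $\sigma=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ with product vectors $\psi_i$, and choose product vectors $\phi_i$ with $|\langle\phi_i|U|\psi_i\rangle|\ge\cos\Theta_0$. By joint concavity, $U\sigma U^\dagger$ lies within angle $\Theta_0$ of the separable state $\sum_ip_i|\phi_i\rangle\langle\phi_i|$. For a general $\rho$, take $\sigma$ to be a nearest separable state. The triangle inequality gives $\theta(U\rho U^\dagger)\le\theta(\rho)+\Theta_0$.
\end{proof}

Thus $\sin\Theta$ is the geometric entangling capacity called $C_E$ by Patra \cite{Patra2023}. For two qubits, $\sin2\Theta$ is the maximal concurrence computed by Kraus and Cirac \cite{Kraus2001}.

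We turn to scrambling. For an orthogonal projector $Q$ on $\HB$, define an operator on $\HB$ by
\begin{equation}
N(a,Q)=(\langle a|\otimes I)\,U^\dagger(I\otimes Q)U\,(|a\rangle\otimes I).
\end{equation}
It satisfies $0\le N(a,Q)\le I$ and $N(a,I)=I$, it is additive over mutually orthogonal projectors, and
\begin{equation}
\langle b|N(a,Q)|b\rangle=\Tr(Q\rho_{ab}).
\label{eq:dual}
\end{equation}
We abbreviate $N(a,|y\rangle\langle y|)$ to $N(a,y)$.

\begin{lemma}\label{lem:S}
$S(U)=16\kappa$, where $\kappa$ is the maximum of $\mu(1-\mu)$ over all $a$, all $Q$, and all eigenvalues $\mu$ of $N(a,Q)$.
\end{lemma}

\begin{proof}
Write $V=2P-I$ and $W(t)=2R-I$, with $P=P_A\otimes I$ and $R=U^\dagger(I\otimes Q)U$. With $P^\perp=I-P$,
\begin{equation}
[W(t),V]=4\,(P^\perp RP-PRP^\perp).
\label{eq:blocks}
\end{equation}
For $P_a=|a\rangle\langle a|\otimes I$ and $N=N(a,Q)$ we have $P_aR|ab\rangle=|a\rangle\otimes N|b\rangle$. Hence
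\begin{equation}
\|(I-P_a)R|ab\rangle\|^2=\langle b|(N-N^2)|b\rangle\le\kappa .
\label{eq:leak}
\end{equation}
If $a\in\ran P_A$, then $P^\perp\le I-P_a$, and so
\begin{equation}
\|P^\perp R|ab\rangle\|^2\le\kappa .
\label{eq:leak2}
\end{equation}
Likewise $\|PR|ab\rangle\|^2\le\kappa$ if $a\in\ker P_A$.

Split a general $a$ as $a_++a_-$ with $a_+=P_Aa$. The two terms in Eq.~\eqref{eq:blocks} have orthogonal ranges, so
\[
\langle ab|C(t)|ab\rangle\le16\kappa\big(\|a_+\|^2+\|a_-\|^2\big)=16\kappa .
\]
The bound extends to separable states by linearity. By Eq.~\eqref{eq:leak}, it is attained at a maximizing triple $(a,Q,\mu)$, with $P=P_a$ and $b$ an eigenvector for $\mu$.
\end{proof}

The scrambling capacity therefore measures the gap around $1/2$ in the spectra of the operators $N(a,Q)$. In particular, $S(U)<4$ exactly when none of them has the eigenvalue $1/2$.

\section{Linking the Scrambling and Entangling Capacities}

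In this section, we show that whenever this gap is open, it is exactly the interval $(1-\lambda,\lambda)$. Both inclusions are proved by topological arguments, and no constant is lost in either.

\subsection{Topological tools}

Write $\PP_A$ and $\PP_B$ for the projective spaces of $\HA$ and $\HB$. We write $L_a$ for the line bundle whose fibre is the line spanned by $a$, and similarly for other vectors. Cohomology has rational coefficients, and a class in $H^{2j}$ is said to have degree $j$. We use the following standard facts \cite{BottTu,Hatcher}.

(T1) $H^*(\mathbb{CP}^{d-1})=\mathbb Q[h]/(h^d)$, where $-h$ is the first Chern class of the tautological line bundle. With $\alpha=-c_1(L_a)$ and $\beta=-c_1(L_b)$,
\[
H^*(\PP_A\times\PP_B)=\mathbb Q[\alpha,\beta]/(\alpha^m,\beta^n).
\]

(T2) Suppose that a complex bundle $E$ of rank $e$ embeds in a trivial bundle of rank $d$. By the Whitney formula, $c(E)^{-1}$ is the total Chern class of the quotient, so it vanishes in degrees above $d-e$. In particular, $c_1(L)^d=0$ if a line bundle $L$ embeds, and $c_1(L)^{d-1}=0$ if $L\oplus L$ embeds.

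(T3) Pullback from a base $X$ to a projective or Grassmann bundle of a complex vector bundle is injective on cohomology. If $G\to X$ has rank $f$, then
\[
H^*(\PP(G))=H^*(X)[z]\Big/\Big(\textstyle\sum_{i=0}^fc_i(G)z^{f-i}\Big),
\]
where $-z$ is the first Chern class of the tautological line bundle of $\PP(G)$.

(T4) A proper open subset of a connected manifold has no compact component, so its top cohomology vanishes.

(T5) Two continuous maps $u,v$ into a projective space that are nowhere orthogonal are homotopic. Indeed, the line spanned by $(1-s)|u\rangle+s|v\rangle\langle v|u\rangle$, for $0\le s\le1$, gives a homotopy.

\subsection{Bounding QI scrambling by entanglement}

Suppose that $\lambda>1/2$. Then the largest Schmidt weight of $U|ab\rangle$ is always simple. Its Schmidt vectors $x(a,b)\in\HA$ and $y(a,b)\in\HB$ define a continuous map
\[
T=(x,y):\PP_A\times\PP_B\to\PP_A\times\PP_B .
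\]

\begin{lemma}\label{lem:type}
If $\lambda>1/2$, exactly one of the following holds.
\begin{enumerate}
\item $x^*h=\alpha$ and $y^*h=\beta$. We call $U$ \emph{direct}.
\item $m=n$, $x^*h=\beta$ and $y^*h=\alpha$. We call $U$ \emph{crossed}.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $U$ and projecting onto $x\otimes y$ gives a bundle isomorphism $L_a\otimes L_b\to L_x\otimes L_y$. Hence $x^*h+y^*h=\alpha+\beta$, and we may write
\[
x^*h=p\alpha+q\beta,\qquad y^*h=(1-p)\alpha+(1-q)\beta .
\]
If $pq\ne0$, then $(x^*h)^{m+n-2}$ is a nonzero multiple of $\alpha^{m-1}\beta^{n-1}$. This contradicts $(x^*h)^m=0$, because $n\ge2$. So $pq=0$, and in the same way $(1-p)(1-q)=0$. Therefore $(p,q)$ is $(1,0)$ or $(0,1)$. In the second case $\beta^m=0$ and $\alpha^n=0$, which forces $m=n$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\lambda>1/2$ and $U$ is direct, then $S(U)\le16\lambda(1-\lambda)$.
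\end{proposition}

\begin{proof}
We use a cohomological version of the Courant--Fischer argument, in the manner of Lusternik--Schnirelmann theory. Fix $a$ and a projector $Q$ of rank $r$. The cases $r=0$ and $r=n$ give $N=0$ and $N=I$, so let $0<r<n$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $N(a,Q)$, and let $K$ be spanned by orthonormal eigenvectors for $\mu_r,\dots,\mu_n$. Then $\PP(K)\cong\mathbb{CP}^{n-r}$.

Suppose that $y(a,b)\notin\ran Q$ for every $b\in\PP(K)$. Then $I-Q$ embeds $L_y$, over $\PP(K)$, in the trivial bundle with fibre $\ker Q$. By (T2), $(y^*h)^{n-r}=0$ on $\PP(K)$. But $y^*h=\beta$ restricts to the generator $h$ of $H^*(\PP(K))$, whose $(n-r)$th power is nonzero.

Hence some unit vector $b\in K$ has $y=y(a,b)\in\ran Q$. By Eq.~\eqref{eq:dual},
\[
\mu_r\ge\langle b|N(a,Q)|b\rangle\ge\langle y|\rho_{ab}|y\rangle\ge\lambda .
\]
The same argument applied to $I-Q$ gives $1-\mu_{r+1}\ge\lambda$. No eigenvalue lies in $(1-\lambda,\lambda)$, and Lemma~\ref{lem:S} gives the claim.
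\end{proof}

\subsection{Bounding entanglement by QI scrambling}

For the converse, assume only that $S(U)<4$. Let $E(a,Q)\subseteq\HB$ be the spectral subspace of $N(a,Q)$ for the eigenvalues above $1/2$. Since $1/2$ is never an eigenvalue, $E(a,Q)$ depends continuously on $(a,Q)$. The pairs $(a,Q)$ with $Q$ of rank $r$ form a connected space, so $E$ is a vector bundle over it, of some rank $f(r)$. From $N(a,I-Q)=I-N(a,Q)$ we get
\begin{equation}
f(0)=0,\qquad f(r)+f(n-r)=n.
\label{eq:f}
\end{equation}

The main difficulty comes from unitaries that entangle every product state strongly. For such a unitary, the eigenvalues might conceivably step over $1/2$ as $r$ increases, without ever taking that value. The next proposition excludes this.

\begin{proposition}\label{prop:rank}
If $S(U)<4$, then $f(1)=1$.
\end{proposition}

\begin{proof}
Let $r$ be the least rank with $f:=f(r)\ge1$, and suppose that $r\ge2$. For every $a$, every $Q$ of rank $r$, and all nonzero $b\in E(a,Q)$ and $y\in\ran Q$, we have
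\begin{equation}
(I\otimes\langle y|)\,U|ab\rangle\ne0 .
\label{eq:nonzero}
\end{equation}
Otherwise, after normalizing $b$ and $y$, the projector $Q'=Q-|y\rangle\langle y|$ would satisfy
\[
\langle b|N(a,Q')|b\rangle=\langle b|N(a,Q)|b\rangle>1/2,
\]
contrary to $f(r-1)=0$. We derive incompatible conclusions from Eq.~\eqref{eq:nonzero} by varying first $Q$ and then $a$.

\emph{Step 1: $m\ge n$.} Fix $a$. Let $Y$ be the manifold of ordered pairs $(\ell_1,\ell_2)$ of orthogonal lines in $\HB$. Let $\widetilde Y$ consist of the tuples $(\ell_1,\ell_2,Q,L_b)$, where $Q$ has rank $r$, $\ell_1\oplus\ell_2\subseteq\ran Q$, and $L_b$ is a line in $E(a,Q)$. It is a projective bundle over the Grassmann bundle of $(r-2)$-planes in $(\ell_1\oplus\ell_2)^\perp$. By (T3), $H^*(Y)$ injects into $H^*(\widetilde Y)$.

By Eq.~\eqref{eq:nonzero}, the map
\[
|b\rangle\otimes\langle y|\mapsto(I\otimes\langle y|)\,U|ab\rangle
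\]
embeds each line bundle $L_b\otimes\ell_i^*$ in the trivial bundle with fibre $\HA$. So $u_i=c_1(L_b\otimes\ell_i^*)$ satisfies $u_i^m=0$, and the binomial theorem gives $(u_1-u_2)^{2m-1}=0$. The class $u_1-u_2$ is the pullback of $\omega=c_1(\ell_1^*\otimes\ell_2)$. Hence $\omega^{2m-1}=0$ on $Y$.

Complex conjugation of $\ell_2$ identifies $Y$ with the smooth hypersurface $\sum_jz_jw_j=0$, of bidegree $(1,1)$, in $\mathbb{CP}^{n-1}\times\mathbb{CP}^{n-1}$. Conjugation reverses the sign of $c_1$, so $\omega$ is the restriction of the sum $h_1+h_2$ of the two hyperplane classes. Thus
\[
\int_Y\omega^{2n-3}=\int(h_1+h_2)^{2n-2}=\binom{2n-2}{n-1}\ne0 .
\]
It follows that $2m-1>2n-3$, that is, $m\ge n$.

\emph{Step 2: for each fixed $Q$ of rank $r$, the bundle $E=E(\cdot,Q)$ over $\PP_A$ has}
\begin{equation}
c(E)=(1+\alpha)^f .
\label{eq:chern}
\end{equation}
Put $G=L_a\otimes E$. The tautological line bundle of $\PP(G)$ is $L=L_a\otimes L_b$ with $b\in E(a,Q)$. Choose linearly independent $y_1,y_2\in\ran Q$. By Eq.~\eqref{eq:nonzero}, the map
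\[
(v_1,v_2)\mapsto(I\otimes\langle y_1|)Uv_1+(I\otimes\langle y_2|)Uv_2
\]
embeds $L\oplus L$ in the trivial bundle with fibre $\HA$. By (T2), $z^{m-1}=0$ in $H^*(\PP(G))$.

By (T3), the monic polynomial $g=\sum_ic_i(G)z^{f-i}$ therefore divides $z^{m-1}$ over the ring $\mathbb Q[\alpha]/(\alpha^m)$. In particular $f\le m-1$. The polynomial $g$ is homogeneous of degree $f$ in $(\alpha,z)$, so $gg'=z^{m-1}$ with $g'$ homogeneous of degree $m-1-f$. This equation has total degree less than $m$. It cannot involve the relation $\alpha^m=0$, so it holds in $\mathbb Q[\alpha,z]$. Unique factorization gives $g=z^f$, that is, $c(G)=1$. Since $E\cong L_a^*\otimes G$, we obtain
\[
c(E)=\sum_ic_i(G)(1+\alpha)^{f-i}=(1+\alpha)^f .
\]

\emph{Step 3: the contradiction.} There are two cases.

\emph{Case 1: $2r>n$.} Here $n-r<r$, so $f(n-r)=0$, and $f=n$ by Eq.~\eqref{eq:f}. Then $E$ is trivial. But Eq.~\eqref{eq:chern} gives $c_1(E)=n\alpha\ne0$.

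\emph{Case 2: $2r\le n$.} Choose mutually orthogonal projectors $Q_1,Q_2$ of rank $r$. Since $N(a,Q_1)+N(a,Q_2)\le I$, the subspaces $E(a,Q_1)$ and $E(a,Q_2)$ intersect trivially. Their direct sum is therefore a bundle of rank $2f$ over $\PP_A$ that embeds in the trivial bundle with fibre $\HB$. By Eq.~\eqref{eq:chern}, its inverse Chern class is $(1+\alpha)^{-2f}$. The coefficient of $\alpha^{m-1}$ in this class is $(-1)^{m-1}\binom{2f+m-2}{m-1}\ne0$. By (T2), $m-1\le n-2f\le n-2$, which contradicts Step 1.

Hence $r=1$ and $f(1)\ge1$. Finally, an orthonormal basis $y_1,\dots,y_n$ of $\HB$ gives
\[
n=\sum_j\Tr N(a,y_j)>nf(1)/2,
\]
so $f(1)=1$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $S(U)<4$, then $\lambda>1/2$, $U$ is direct, and $S(U)\ge16\lambda(1-\lambda)$.
\end{proposition}

\begin{proof}
Write $S(U)=16\nu(1-\nu)$ with $1/2<\nu\le1$, and fix $a$. By Proposition~\ref{prop:rank}, $e(y)=E(a,|y\rangle\langle y|)$ defines a continuous map $e:\PP_B\to\PP_B$. By Lemma~\ref{lem:S}, the corresponding eigenvalue of $N(a,y)$ is at least $\nu$. Equation~\eqref{eq:dual} then gives
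\begin{equation}
\langle y|\rho_{ab}|y\rangle\ge\nu\qquad\text{for } b=e(y).
\label{eq:weight}
\end{equation}

We claim that $e$ is onto. The set $\Omega=\{b\in\PP_B:\lambda_1(\rho_{ab})>1/2\}$ is open and contains the image of $e$. The leading eigenvector of $\rho_{ab}$ defines a continuous map $\eta:\Omega\to\PP_B$. For $b=e(y)$, both $y$ and $\eta(b)$ have weight above $1/2$ in $\rho_{ab}$, so they are not orthogonal. By (T5), $\eta\circ e$ is homotopic to the identity. If $e$ missed a point $b_0$, the identity map of $H^{2n-2}(\PP_B)\ne0$ would factor through $H^{2n-2}(\Omega\setminus\{b_0\})$, which vanishes by (T4). This proves the claim.

Since $a$ was arbitrary, Eq.~\eqref{eq:weight} now gives $\lambda_1(\rho_{ab})\ge\nu$ for all $a$ and $b$. Thus $\lambda\ge\nu>1/2$ and $16\lambda(1-\lambda)\le S(U)$. Moreover, $\eta=y(a,\cdot)$ and $e^*\eta^*h=h\ne0$. So $y^*h$ is nonzero on $\{a\}\times\PP_B$, and $U$ is not crossed.
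\end{proof}

\subsection{The identity and its consequences}

\begin{theorem}\label{thm:main}
Let $m,n\ge2$, and let $U$ be any unitary on $\mathbb C^m\otimes\mathbb C^n$. If $\Theta(U)<\pi/4$ and $U$ is direct, then $S(U)=4\sin^22\Theta(U)$. In every other case $S(U)=4$. Consequently,
\[
S_*(U)=4\sin^2\!\big(2\min\{\Theta(U),\pi/4\}\big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}, $\Theta<\pi/4$ means $\lambda>1/2$, and $16\lambda(1-\lambda)=4\sin^22\Theta$. If $\lambda>1/2$ and $U$ is direct, Proposition~\ref{prop:upper} gives $S(U)\le16\lambda(1-\lambda)<4$, and Proposition~\ref{prop:lower} then gives equality. In every other case Proposition~\ref{prop:lower} forces $S(U)=4$.

For $m\ne n$ there are no crossed unitaries. For $m=n$ we have $\lambda(U^\times)=\lambda(U)$, and passing to $U^\times$ exchanges $x$ and $y$. So when $\lambda>1/2$, exactly one of $U$ and $U^\times$ is direct. This proves the formula for $S_*$.
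\end{proof}

The identity has an operational form that needs no cutoff. A pure state with largest Schmidt weight $\lambda_1$ can be converted into a Bell pair, by local operations and classical communication, with optimal probability $\min\{1,2(1-\lambda_1)\}$ \cite{Vidal1999}. Let $p_{\rm Bell}$ be the maximum of this probability over the states $U|ab\rangle$. Then
\begin{equation}
S_*(U)=4\,p_{\rm Bell}\,(2-p_{\rm Bell}).
\label{eq:bell}
\end{equation}

When $S(U)<4$, the product state that becomes most entangled also scrambles most. Let $\lambda_1(\rho_{ab})=\lambda$, and write $b=e(y)$. Since $\nu=\lambda$, Eq.~\eqref{eq:weight} shows that $y$ is the leading Schmidt vector and that $N(a,y)b=\lambda b$. By Eq.~\eqref{eq:leak}, the reflections $V=2|a\rangle\langle a|-I$ and $W=2|y\rangle\langle y|-I$ attain $S(U)$ in the state $|ab\rangle$.

We close the section with three further properties of QI scrambling.

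\begin{corollary}[Scrambling time]\label{cor:time}
Let $U(t)$ be continuous with $U(0)=I$. Let $t_*\in(0,\infty]$ be the first time at which some product state is evolved to a state with largest Schmidt weight at most $1/2$. Then $S(U(t))=4\sin^22\Theta(U(t))$ for $0\le t<t_*$, and $t_*$ is exactly the first time at which $S(U(t))=4$.
\end{corollary}

\begin{proof}
For $t<t_*$, the maps $T$ at the times in $[0,t]$ form a homotopy from the identity, so $U(t)$ is direct. If $t_*$ is finite, then $\Theta(U(t_*))=\pi/4$ by continuity. Now apply Theorem~\ref{thm:main}.
\end{proof}

The largest OTOC thus saturates as soon as one Bell pair can be extracted with certainty. This is consistent with Ref.~\cite{Harrow2021}, since the entanglement entropy may keep growing long afterwards.

\begin{corollary}[Reciprocity]\label{cor:sym}
$S(U)$ is unchanged if $V$ is placed on $B$ and $W$ on $A$, and $S(U^\dagger)=S(U)$. If $S_*(U)<4$, then $\Theta(U^\dagger)=\Theta(U)$, and
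\begin{equation}
\max_\rho\big|\theta(U\rho U^\dagger)-\theta(\rho)\big|
=\tfrac12\arcsin\!\Big(\tfrac12\sqrt{S_*(U)}\Big).
\label{eq:change}
\end{equation}
\end{corollary}

\begin{proof}
The definitions of $\lambda$ and of a direct unitary are symmetric in $A$ and $B$, which gives the first claim.

Suppose that $\lambda(U)>1/2$. By Lemma~\ref{lem:type}, $T^*$ fixes $\alpha^{m-1}\beta^{n-1}$, so $T$ is onto by (T4). Every product vector $xy$ therefore satisfies $|\langle ab|U^\dagger|xy\rangle|^2\ge\lambda(U)$ for some $ab$. Hence $\lambda(U^\dagger)\ge\lambda(U)$, and equality follows by exchanging $U$ and $U^\dagger$.

Let $T'$ be the map associated with $U^\dagger$, and let $(x,y)=T(a,b)$. The product vectors $ab$ and $T'(x,y)$ both have squared overlap above $1/2$ with $U^\dagger|xy\rangle$, so they are not orthogonal. Applying (T5) to each factor shows that $T'\circ T$ is homotopic to the identity. So $U$ and $U^\dagger$ are both direct or both crossed.

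The same argument applies if $\lambda(U^\dagger)>1/2$. If neither value exceeds $1/2$, both capacities equal $4$. The claims now follow from Theorem~\ref{thm:main}, because the largest decrease of $\theta$ under $U$ is $\Theta(U^\dagger)$.
\end{proof}

The equality $\Theta(U^\dagger)=\Theta(U)$ contrasts with the ancilla-assisted entropic entangling and disentangling capacities, which can differ \cite{Linden2009}.

\begin{corollary}[Entangled states]\label{cor:all}
For every state $\rho$ and all $V,W$,
\begin{equation}
\langle C(t)\rangle_\rho\le\big\lfloor\tfrac12\min\{m,n\}\big\rfloor\,S(U).
\label{eq:all}
\end{equation}
In particular, if one subsystem is a qubit or a qutrit, Theorem~\ref{thm:main} holds with the maximum in Eq.~\eqref{eq:S} taken over all states.
\end{corollary}

\begin{proof}
By Eq.~\eqref{eq:blocks}, $\|C(t)\|=16\|P^\perp RP\|^2$. Replacing $V$ by $-V$ if necessary, assume that $P_A$ has rank $s\le m/2$. A unit vector in $\ran P$ has the form $\sum_{i=1}^s\sqrt{p_i}\,|a_ib_i\rangle$, with $a_i\in\ran P_A$ and $\sum_ip_i=1$. Equation~\eqref{eq:leak2} and the Cauchy--Schwarz inequality give $\|P^\perp RP\|^2\le s\kappa$. Thus $\|C(t)\|\le\lfloor m/2\rfloor S(U)$.

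We also have $\|[U^\dagger WU,V]\|=\|[UVU^\dagger,W]\|$. The same bound, applied to $U^\dagger$ with the sides exchanged, gives $\|C(t)\|\le\lfloor n/2\rfloor S(U)$ by Corollary~\ref{cor:sym}.
\end{proof}

The linear growth in Eq.~\eqref{eq:all} cannot be improved, so the restriction to separable states is necessary in large dimensions. To see this, take $m=n=d\ge8$ even and $U=I-2|\Phi\rangle\langle\Phi|$, where $|\Phi\rangle=d^{-1/2}\sum_j|jj\rangle$. Then $|\langle ab|U|ab\rangle|^2\ge(1-2/d)^2>1/2$. So $U$ is direct by (T5), and $S(U)\le16(1-\lambda)\le64/d$. Now choose $V=\sigma_x\otimes I_{d/2}$ and $W=\sigma_z\otimes I_{d/2}$. The vectors $V\Phi$, $W\Phi$ and $VW\Phi$ are all orthogonal to $\Phi$. Hence $[W(t),V]\Phi=2VW\Phi$ and $\langle C(t)\rangle_\Phi=4$.

\section{QI Scrambling and Concurrence in Two-Qubit States}

In this section, we specialize to two qubits and revisit the states studied in Ref.~\cite{Sharma2024}. Here $\Theta\le\pi/4$ always holds, and by Corollary~\ref{cor:all} the maximum in Eq.~\eqref{eq:S} may be taken over all states. Equation~\eqref{eq:conc} turns Theorem~\ref{thm:main} into
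\begin{equation}
S_*(U)=4\max_{a,b}\,C_r\big(U|ab\rangle\big)^2 .
\label{eq:qubit}
\end{equation}
For every two-qubit state, real or complex, we also have
\begin{multline}
\big|\arcsin C_r(U\rho U^\dagger)-\arcsin C_r(\rho)\big|\\
\le\arcsin\!\Big(\tfrac12\sqrt{S_*(U)}\Big).
\label{eq:qubitchange}
\end{multline}
This follows from Eq.~\eqref{eq:change} when $S_*<4$ and is trivial when $S_*=4$. For every $U$, some product state attains equality.

Up to a phase, the Ising evolution of Ref.~\cite{Sharma2024} is $U=e^{i\varphi\sigma_z\otimes\sigma_z}$ with $\varphi=2J_zt$. It gives a product state the concurrence $4|a_0a_1b_0b_1\sin2\varphi|$, whose maximum is $|\sin2\varphi|$. Shifting $\varphi$ by $\pi/2$ multiplies $U$ by a local unitary, which does not change $S$. Corollary~\ref{cor:time} therefore gives, at all times,
\begin{equation}
S(U)=S_*(U)=4\sin^22\varphi .
\label{eq:ising}
\end{equation}

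\subsection{X states}

An X state has nonzero entries only on the diagonal and the antidiagonal. Its concurrence is \cite{Yu2007}
\begin{multline}
C_r=2\max\big\{0,\ |\rho_{14}|-\sqrt{\rho_{22}\rho_{33}},\\
|\rho_{23}|-\sqrt{\rho_{11}\rho_{44}}\big\}.
\label{eq:X}
\end{multline}
Take $V=\sigma_x\otimes I$ and $W=I\otimes\sigma_x$. The Ising evolution gives $W(t)VW(t)V=e^{-4i\varphi\sigma_z\otimes\sigma_z}$, and so
\[
C(t)=4\sin^2(2\varphi)\,I .
\]
Every state thus attains the value in Eq.~\eqref{eq:ising}.

On the other hand, X states commute with $\sigma_z\otimes\sigma_z$ and are stationary. Their concurrence stays fixed, at any prescribed value in $[0,1]$, while the OTOC sweeps $[0,4]$. Hence no relation like Eq.~\eqref{eq:old} with a universal $k$ can hold for the concurrence of the physical state. What scrambling determines is the largest possible change of that concurrence.

\subsection{Non-maximally entangled Bell states}

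To make the concurrence change, rotate the Ising axes locally, so that $U=e^{-i\varphi\sigma_x\otimes\sigma_y}$. With the correspondingly rotated $V$ and $W$, we still have $\langle C(t)\rangle=S(U)=4\sin^22\varphi$ in every state. The state $\cos\chi|00\rangle+\sin\chi|11\rangle$ evolves by $\chi\mapsto\chi+\varphi$. For $\chi,\varphi\ge0$ with $\chi+\varphi\le\pi/4$, this gives
\begin{multline}
C_r(t)=C_r(0)\sqrt{1-\tfrac14\langle C(t)\rangle}\\
+\tfrac12\sqrt{\big(1-C_r(0)^2\big)\langle C(t)\rangle}.
\end{multline}
This is equality in Eq.~\eqref{eq:qubitchange}. The bound on the increase is therefore sharp for every initial concurrence below $1$.

\subsection{Werner states}

Consider $\rho_w=\gamma|\psi^-\rangle\langle\psi^-|+(1-\gamma)I/4$ with $0\le\gamma\le1$. The same evolution sends the singlet $|\psi^-\rangle$ to $\cos(\frac\pi4+\varphi)|01\rangle-\sin(\frac\pi4+\varphi)|10\rangle$. The evolved Werner state is an X state, and Eq.~\eqref{eq:X} gives
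\begin{equation}
C_r(t)=\max\Big\{0,\ \gamma\sqrt{1-\tfrac14\langle C(t)\rangle}-\tfrac{1-\gamma}{2}\Big\}.
\end{equation}
At $\gamma=1$ this attains Eq.~\eqref{eq:qubitchange} for decreasing concurrence.

\section{Conclusion}

We have shown that the largest OTOC of a bipartite unitary on separable states is, up to a swap, a universal function of the largest Bures entanglement that the unitary can generate. The function does not depend on the dimensions or on the Hamiltonian, and the two quantities determine each other until the OTOC saturates. For an evolution starting at the identity, saturation first occurs when some product state has become entangled enough to yield a Bell pair with certainty. The identity also shows that the scrambling capacity is invariant under exchange of the subsystems and under inversion of the dynamics. For two qubits it gives the sharp bound on the change of concurrence of an arbitrary state.

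The identity concerns observables that may act on the whole of each subsystem. When both dimensions are at least four, we have determined the largest OTOC on entangled states only up to the factor in Eq.~\eqref{eq:all}. An exact entanglement interpretation of that quantity, and a version of the identity for many parties, remain open.

\end{document}
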